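\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dalt}{dalt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\writhe}{wr}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\TT}{\mathcal{T}}

\title[Turaev genus and dealternation of torus links]{Turaev genus and dealternation number of torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Turaev genus and the dealternation number of the torus link $T(n,kn)$ are both asymptotic to one-third of its crossing number as $n$ grows. The known lower bounds from link homology give one-quarter. Our lower bounds come instead from an action of the link group on a tree, and apply to all parallels of framed links.
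\end{abstract}

\maketitle

\section{Introduction}

A closed positive braid becomes an alternating diagram once all generators of even index are inverted. This bounds the dealternation number $\dalt(L)$, the least number of crossing changes that make some diagram of $L$ alternating. For the torus links $T(4,4k)$ and $T(6,6k)$, Baader, Feller, Lewark and Zentner~\cite{BFLZ} found braid words for which this upper bound meets the lower bound from Khovanov homology, up to an additive constant. On many strands, that lower bound approaches one-quarter of the crossing number $c(L)$. We show that the true proportion is one-third, both for the dealternation number and for the Turaev genus $g_T(L)$.

\begin{theorem}\label{main}
Uniformly in $k\geq1$,
\[
\lim_{n\to\infty}\frac{\dalt(T(n,kn))}{c(T(n,kn))}
=\lim_{n\to\infty}\frac{g_T(T(n,kn))}{c(T(n,kn))}=\frac13 .
\]
\end{theorem}

The two invariants and the Khovanov width are related by
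\[
w_{Kh}(L)-2\leq g_T(L)\leq\dalt(L);
\]
see \cite{CKS,AK}. Other lower bounds on the Turaev genus come from the width of knot Floer homology~\cite{L} and from differences of concordance invariants~\cite{DL,JKK}. For $T(n,kn)$ with $n$ even, Sto\v{s}i\'c's estimate of the Khovanov width~\cite{St} gives the lower bound $k\lfloor (n-1)^2/4\rfloor$. For the knots $T(n,kn+1)$, knot Floer homology gives the same number, and this is the exact Turaev genus when $n\leq6$ \cite{AK,JLPZ}. To our knowledge, the growth rate had not been determined for any $n>6$, nor asymptotically in $n$.

Our lower bounds only use that the components of a torus link are fibres of a map to the sphere. We call an oriented link a \emph{$(d,H)$--link} if it is the preimage of $d$ regular values of a smooth map $S^3\to S^2$ with Hopf invariant~$H$. The preimages of any two of these values then have linking number $H$. By the Pontryagin construction, $d$ parallel copies of any knot, with pairwise linking number $H$, form a $(d,H)$--link. In particular, $T(p,q)$ is a $(d,pq/d^2)$--link for $d=\gcd(p,q)$.

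\begin{theorem}\label{lower}
Every $(d,H)$--link $L$ with $d\geq5$ satisfies
\begin{enumerate}
\item[\emph{(i)}] $\displaystyle \dalt(L)\geq\tfrac13\,(d-4)(d-5)\,|H|$,
\item[\emph{(ii)}] $\displaystyle g_T(L)\geq\tfrac13\,\bigl(1-31/\sqrt d\,\bigr)\,d^2\,|H|$.
\end{enumerate}
\end{theorem}

The matching upper bound is elementary.

\begin{proposition}\label{upper}
For all $n\geq2$ and $k\geq1$, we have $\dalt(T(n,kn))\leq\frac13kn(n+3)$.
\end{proposition}

Since $c(T(n,kn))=kn(n-1)$, Theorem~\ref{main} follows from these two statements. So does the next result.

\begin{corollary}\label{cor}
For all $n\geq5$ and $k\geq1$,
\[
\tfrac13k(n-4)(n-5)\leq\dalt(T(n,kn))\leq\tfrac13kn(n+3).
\]
The left-hand side exceeds $k\lfloor(n-1)^2/4\rfloor$ for $n\geq28$. Moreover, all torus links satisfy $g_T(T(p,q))\geq(\frac13-o(1))pq$ as $\gcd(p,q)\to\infty$.
\end{corollary}

Jin, Lowrance, Polston and Zheng~\cite{JLPZ} asked whether a full twist on $n$ strands always raises the Turaev genus of a torus knot by $\lfloor(n-1)^2/4\rfloor$. By Theorem~\ref{main}, the corresponding statement for torus links is false for all large~$n$. Our method needs many components, and leaves the question for knots open.

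Theorem~\ref{lower} rests on one construction. A generic quadratic differential on $S^2$ with $d$ simple poles has $d-4$ zeros. Using its foliation, we turn an arbitrary diagram of the preimage of the poles into a diagram of a preimage of the zeros, merely by smoothing crossings. A maximum principle restricts the faces of the new diagram. One application of this construction gives (i), and iterating it gives (ii). The maximum principle is related to the proofs that double branched covers of alternating links have non-left-orderable groups~\cite{BGW,G}.

Section~\ref{sec:lines} fixes conventions and proves Proposition~\ref{upper}. The construction and the bound on the dealternation number occupy Section~\ref{sec:derived}, and the Turaev genus is treated in Section~\ref{sec:turaev}. Section~\ref{sec:end} describes what remains open.

\section{Resolutions, sums and line arrangements}\label{sec:lines}

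Our diagrams lie on a sphere $P\subset S^3$, and their faces carry a checkerboard colouring. There are two \emph{types} of crossings, according to the colour of the two corners joined by the A-smoothing. A connected diagram is alternating if and only if all its crossings have the same type. A face is \emph{mixed} if it is incident with crossings of both types.

For a diagram $D$ with $c(D)$ crossings and $b_0(D)$ connected components, set
\[
g_T(D)=\tfrac12\bigl(2b_0(D)+c(D)-s_A(D)-s_B(D)\bigr),
\]
where $s_A$ and $s_B$ count the circles of the all-A and the all-B state. The Turaev genus of a link is the minimum of this number over its diagrams (compare~\cite{T}). The number $g_T(D)$ is additive under split unions and connected sums of diagrams.

A \emph{resolution} of $D$ is a diagram obtained by smoothing some crossings of~$D$. It inherits the colouring and the types, and each of its faces is a union of faces of $D$, joined at smoothed crossings. Passing to a resolution does not increase $g_T$. Indeed, an A-smoothing lowers $c$ by one, preserves $s_A$, and changes $s_B$ by one; if it raises $b_0$, then it also raises $s_B$. The case of a B-smoothing is symmetric.

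In the definition of a $(d,H)$--link, some of the preimages may be empty. For example, the unknot is a $(d,0)$--link.

\begin{lemma}\label{sum}
The split union of a $(d,H_1)$--link and a $(d,H_2)$--link is a $(d,H_1+H_2)$--link. If $d\geq3$ and a $(d,H)$--link is a split union or a connected sum of links $L_1$ and $L_2$, then $L_i$ is a $(d,H_i)$--link, where $H_1+H_2=H$.
\end{lemma}

\begin{proof}
For the first statement, make both maps constant on a ball, with the same value, and take their connected sum.

For the second, let $h$ be the map, $x_1,\dots,x_d$ the regular values, and $Q$ the decomposing sphere. We work in the hyperbolic surface $S^2\setminus\{x_1,\dots,x_d\}$. If $Q$ misses the link, then $h|_Q$ is null-homotopic in that surface. We may thus assume that it is constant, and the claim follows. Otherwise, $h|_Q$ provides a homotopy between two peripheral loops. These encircle the same point $x_j$, and after changing $h$ away from the link, $h(Q)$ lies in a small disc around~$x_j$. Close up each side of $Q$ by a ball containing an unknotted arc. For a suitable framing of that arc, $h$ extends over the ball with values in the disc. Contracting the disc shows that the two Hopf invariants add up to $H$.
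\end{proof}

The upper bound comes from a classical line arrangement, familiar from the orchard problem~\cite{BGS,FP}. The same proportion occurs in the constructions of Orevkov~\cite{O} and Feller~\cite{F} that relate $T(n,n)$ to $T(2,N)$ for $N\approx\frac23n^2$.

\begin{proof}[Proof of Proposition~\ref{upper}]
For every $n$-th root of unity $\zeta$, the equation
\[
\zeta^3-u\zeta^2+\bar u\zeta-1=0
\]
defines a real line in the $u$--plane, namely $\operatorname{Im}(u\zeta^{1/2})=\operatorname{Im}(\zeta^{3/2})$. No two of these lines are parallel. For fixed $u$, the equation is a cubic in $\zeta$ whose roots have product~$1$. Hence at most three lines pass through any point, and the intersection of the lines $\zeta$ and $\zeta'$ is a triple point unless $\zeta'=\zeta^{-2}$ or $\zeta=\zeta'^{-2}$. So there are at most $n$ double points, and at most $\frac13\bigl(\binom n2+2n\bigr)=\frac16n(n+3)$ intersection points altogether.

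Sweeping across the arrangement expresses the half twist on $n$ strands as a product with one factor $\sigma_i$ for each double point and one factor $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ for each triple point. Every factor can be written with at most one generator of even index. The link $T(n,kn)$ is the closure of $2k$ half twists, and inverting the even generators makes this diagram alternating.
\end{proof}

\section{Foliations and the dealternation number}\label{sec:derived}

Here is the construction announced in the introduction. We write $\writhe$ for the writhe.

\begin{proposition}\label{derived}
Let $D$ be a diagram of a $(d,H)$--link with $d\geq5$. Then $D$ has an oriented resolution $D'$ with the following properties, where $\delta=c(D)-c(D')$.
\begin{enumerate}
\item[\emph{(i)}] $D'$ represents a $(d-4,H)$--link.
\item[\emph{(ii)}] Every face of $D'$ incident with a crossing of $D'$ contains a mixed face of $D$.
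\item[\emph{(iii)}] $|\writhe(D')-(d-4)^2H|\leq\delta$.
\item[\emph{(iv)}] $\writhe(D')\leq3g_T(D)+6\delta$.
\end{enumerate}
\end{proposition}

The orientation of $D'$ need not be related to that of $D$. In this section we construct $D'$ and prove (i) and (ii); the other two items are proved in the next one. By Lemma~\ref{sum}, we may treat the connected components of $D$ separately. A component without crossings has $H=0$ and is left alone. So let $D$ be connected, with at least one crossing, representing $L=h^{-1}\{x_1,\dots,x_d\}$.

\subsection*{The foliation}
Let $\HH\to S^2$ be the universal covering of the hyperbolic orbifold with cone points of order two at $x_1,\dots,x_d$, and let $\Gamma$ be its deck group. We call the points above the $x_j$ \emph{centres}. Each centre $x$ is the fixed point of a half-turn $r_x\in\Gamma$. Choose further distinct points $y_1,\dots,y_{d-4}\in S^2$ and consider the quadratic differential
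\[
e^{i\theta}\,\frac{(z-y_1)\cdots(z-y_{d-4})}{(z-x_1)\cdots(z-x_d)}\,dz^2 .
\]
For all but countably many $\theta$, it has no horizontal saddle connection. Fix such a $\theta$ and lift the horizontal foliation to $\HH$. Its only singularities are the points above the $y_i$, which we call \emph{zeros}. We use the following standard facts (see \cite{Str} and \cite[Chapter~11]{K}).
\begin{itemize}
\item Every leaf is either a properly embedded line, or consists of three properly embedded \emph{prongs} issuing from a zero, which cut $\HH$ into three \emph{sectors}. The leaf through a centre $x$ is a line containing no other centre, and $r_x$ exchanges its two sides.
\item The space of leaves, with the distance given by the transverse measure, is an $\mathbb{R}$--tree $\TT$ on which $\Gamma$ acts by isometries. Its branch points are the leaves of the zeros.
\item A \emph{transverse arc}, by which we mean an arc transverse to the foliation and missing the zeros, projects injectively to $\TT$.
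\end{itemize}
Any two distinct centres are joined by a transverse arc. Indeed, the geodesic between them in the flat metric has no horizontal segment. Whenever it meets a zero, it passes from one sector to another, and it can be pushed off the zero so as to cross their common prong. Note also that $\TT$ is unbounded, since the product of two distinct half-turns acts as a translation.

\subsection*{Straightening the map}
We use a variant of Menasco's decomposition~\cite{M}. Mark the midpoint of every edge of $D$. Around each crossing, draw a \emph{square} in $P$ with vertices at the four adjacent midpoints, with coordinates $|a|+|b|\leq1$ in which the over-strand is $a=0$ and the under-strand is $b=0$. (At a kink, two vertices of a square coincide; this causes no difficulty.) What remains of each face of $D$ is a disc $R$, which we still call a face.

Inflate every square to a ball, with the over-strand on its top and the under-strand on its bottom. The rest of $S^3$ is cut by the faces into an upper ball $B_+$ and a lower ball $B_-$, and we identify both $\partial B_+$ and $\partial B_-$ with $P$. The link $L$ misses the interiors of all these balls, so $h$ lifts to $\HH$ on each of them. Let $f_\pm$ be lifts on $B_\pm$. Along each face and each half of a top or a bottom, the two adjacent lifts differ by an element of $\Gamma$. We may modify the lifts freely, as long as we keep these relations and the values on $L$. The resulting map $S^3\to S^2$ stays homotopic to $h$, via the homotopy along hyperbolic geodesics.

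On the ball of a crossing, the lift sends the two strands to centres. Let $\alpha\colon[0,1]\to\HH$ be a transverse arc from the centre of the over-strand to that of the under-strand. If these agree, let $\alpha$ be constant and call the square \emph{degenerate}. Replace the lift by $\alpha\circ t$, where $t$ is a function to $[0,1]$ equal to $|a|$ on the top and to $1-|b|$ on the bottom. Extend this modification over the faces and over $B_\pm$. Since the monodromy around a meridian is a half-turn, we now have the following.
\begin{itemize}
\item On a non-degenerate square, $f_+$ depends only on $a$ and parametrises a transverse arc, made of a translate of $\alpha$ and its image under the half-turn about its initial point. Likewise, $f_-$ depends only on $b$ and parametrises a transverse arc. On a degenerate square, both maps are constant.
\item On a face $R$, we have $f_+=\gamma_Rf_-$ for some $\gamma_R\in\Gamma$. If $R$ and $R'$ meet at the midpoint $\mu$, then $\gamma_{R'}=r_x\gamma_R$, where $x=f_+(\mu)$.
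\end{itemize}

\subsection*{Ridges and excursions}
Fix a non-singular leaf $o$ that misses the images of all squares under $f_+$ and $f_-$. The \emph{tail} of a zero is the prong that does not border the sector containing $o$. A transverse arc crosses a tail exactly where its distance from $o$ in $\TT$ has an interior minimum, hence at most once. Consequently, a compact set meets only finitely many tails.

Set $\eta_\pm=\dist_\TT(o,f_\pm)$. On a non-degenerate square, $\eta_+$ is a function of $a\in[-1,1]$ that has a unique minimum $a_0$ and is strictly monotone on either side of it. If $|a_0|<1$, we call the segment $a=a_0$ the \emph{upper ridge} of the square; it is the preimage of the tails under $f_+$. In the same way, $\eta_-$ defines a number $b_0$ and, if $|b_0|<1$, a \emph{lower ridge} $b=b_0$. Since centres lie on non-singular leaves, ridges avoid the vertices. A common endpoint of the two ridges is called a \emph{tie}.

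For a face $R$, put $o_R=\gamma_Ro$. The loop $f_+(\partial R)$ misses $o$ and $o_R$, and on $\partial R$ we have $\eta_-=\dist(o_R,f_+)$. Thus lower ridges end on $\partial R$ exactly where this loop crosses a tail defined with respect to $o_R$. The tails of a zero with respect to $o$ and to $o_R$ agree, unless the zero lies between $o$ and $o_R$ in $\TT$. In that case they bound the sector containing neither leaf, and we call the closure of that sector a \emph{bay} of $R$.

A point of $\partial R$ is \emph{aligned} if its image under $f_+$ lies on a leaf between $o$ and $o_R$, and in no bay. We make three observations.
\begin{enumerate}
\item[(a)] At an aligned point, $\eta_++\eta_-=\dist(o,o_R)$. An interior point of a side of a non-degenerate square is aligned if and only if it lies on no ridge and $\eta_+$, $\eta_-$ vary there in opposite directions along the side.
\item[(b)] Each midpoint $\mu$ is aligned for exactly one of its two faces $R,R'$. Indeed, $o_{R'}=r_xo_R$ for $x=f_+(\mu)$, so the leaf through $x$ separates $o$ from exactly one of $o_R$ and $o_{R'}$.
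\item[(c)] Unless all of $\partial R$ is unaligned, its unaligned points form finitely many closed arcs, each mapped into a bay. We call them \emph{excursions}. Their endpoints are precisely the endpoints of ridges on $\partial R$ other than ties. Every excursion contains a midpoint, since a transverse arc meets no leaf twice.
\end{enumerate}

We define $D'$ as the union of all ridges and of the unaligned parts of all $\partial R$. Here upper ridges pass over lower ridges, and the unaligned part of $\partial R$ is pushed slightly into $R$, keeping the endpoints of excursions fixed; see Figure~\ref{fig}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.25,line join=round]
\foreach \s in {0,3,6}{
 \filldraw[fill=black!8,draw=black!45] (\s-1,0)--(\s,1)--(\s+1,0)--(\s,-1)--cycle;}
\begin{scope}[very thick]
\draw (0.08,1.05)--(0.3,0.7)--(0.3,-0.7)--(0.08,-1.05);
\draw (-1.05,0.08)--(-0.7,0.3)--(0.2,0.3);
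\draw (0.4,0.3)--(0.7,0.3)--(1.05,0.08);
\end{scope}
\begin{scope}[very thick,xshift=3cm]
\draw (0.08,-1.05)--(0.65,-0.35)--(0.65,0.35)--(1.05,0.08);
\draw (-1.05,0.08)--(-0.35,0.65)--(0.35,0.65)--(0.08,1.05);
\end{scope}
\begin{scope}[very thick,xshift=6cm]
\draw (0.08,-1.05)--(0.5,-0.5)--(0.5,0.5)--(-0.5,0.5)--(-1.05,0.08);
\draw (1.08,0.1)--(0.1,1.08);
\end{scope}
\end{tikzpicture}
\caption{The diagram $D'$ near a square: a kept crossing, two disjoint ridges, and a tie.}
\label{fig}
\end{figure}

By (b), exactly one strand of $D'$ passes each midpoint. By (c), the part of $D'$ near a square is therefore a tangle with four ends, no closed component, and at most one crossing. A crossing occurs if and only if the square is non-degenerate and $|a_0|+|b_0|<1$. We then say that the crossing of $D$ is \emph{kept}. In this case, (a) gives:
\begin{enumerate}
\item[(d)] Each side of the square of a kept crossing has aligned interior points, namely those where $a-a_0$ has the sign of $a$ and $b-b_0$ has the sign of~$b$. The excursions at the two ends of the upper ridge run towards the two vertices with $a=0$, and those at the ends of the lower ridge run towards the vertices with $b=0$.
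\end{enumerate}
So the crossing of $D'$ agrees with that of $D$, and $D'$ is a resolution of $D$.

\begin{proof}[Proof of Proposition~\ref{derived}\,(i)]
We choose $f_\pm$ on the faces and on $B_\pm$ so that the preimage $L'$ of $\{y_1,\dots,y_{d-4}\}$ has diagram $D'$.

In a face $R$, attach a short arc, a \emph{whisker}, to each tie. Let $f_+$ map the whisker along the tail to its zero. Let $f_+$ map each pushed excursion along the boundary of its bay. It then passes once through the zero if the excursion joins an upper and a lower ridge, and misses the zero otherwise. Extend $f_+$ to thin neighbourhoods of these arcs, transversely to the tails. The boundaries of the remaining discs in $R$ are mapped to the complement of the tails for $o$ and $o_R$. These tails form a locally finite disjoint family of proper rays and lines, so the components of their complement are simply connected. We can thus extend $f_+$ over $R$ without meeting any more tails. Put $f_-=\gamma_R^{-1}f_+$ on $R$.

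Let $\psi_z$, $0\leq z\leq1$, be an isotopy of $\HH$, supported near the finitely many tails meeting $f_\pm(P)$, which slides each of their zeros along its tail beyond the last point of intersection. On a collar $P\times[0,1]\subset B_\pm$, define $f_\pm(u,z)=\psi_z^{-1}(f_\pm(u))$. The inner boundary sphere of the collar is mapped to the complement of the zeros. That complement is aspherical, so we can extend over the rest of $B_\pm$ without meeting a zero.

After smoothing corners, the $y_i$ are regular values. The link $L'$ consists of the preimage of the tails under $f_+|_P$, pushed up, and the preimage under $f_-|_P$, pushed down. The two parts meet at the preimages of zeros in the faces. Each whisker occurs in both parts and gives a finger, which can be retracted. The result is $D'$, except for the crossingless circles in completely unaligned faces. These may be added by Lemma~\ref{sum}. We give $D'$ the orientation of~$L'$.
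\end{proof}

\begin{proof}[Proof of Proposition~\ref{derived}\,(ii)]
Let $U$ be a face of $D'$ incident with a kept crossing. Consider the faces $R$ of $D$ in $U$ having an aligned point in the interior of a side of a non-degenerate square. They exist by (d). Choose one for which $\dist(o,o_R)$ is maximal.

Take any such aligned point of $\partial R$, say on the side $a+b=1$ of its square. By (a), either $\eta_+$ increases with $a$ and $\eta_-$ increases with $b$ at this point, or both decrease. Suppose that both decrease, and cross the square in the direction $(-1,-1)$. Then $\eta_+$ and $\eta_-$ grow all the way, so we meet no ridge and stay in $U$. By (a), we arrive at an aligned point of the opposite face $R'$, and $\dist(o,o_{R'})>\dist(o,o_R)$. This contradicts the choice of $R$.

So at all these aligned points, $\eta_+$ increases along the side as we move from the over-strand to the under-strand. Now the loop $f_+(\partial R)$ crosses some non-singular leaf between $o$ and $o_R$ that contains no centre. Being closed, it crosses this leaf in both directions. Hence, as we go around $\partial R$, one side leads from an over-strand to an under-strand, and another from an under-strand to an over-strand. The corresponding crossings have different types, so $R$ is mixed.
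\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}\,(i)]
Let $D$ be a diagram of $L$ that becomes alternating after changing $t$ crossings, which we call \emph{marked}. By Lemma~\ref{sum} and by taking mirror images, we may assume that $D$ is connected and $H>0$. The marked crossings are then all the crossings of one type. Let $c_+$ and $c_-$ be the numbers of positive and negative crossings of $D'$. At least $c_++c_-$ faces of $D'$ are incident with a crossing. We bound their number from above.

At every crossing of $D'$, call a corner \emph{reversing} if it lies between two incoming or two outgoing edges. The two reversing corners are those joined by the A-smoothing at a positive crossing, and by the B-smoothing at a negative one. So they have one colour, say white, at positive marked and negative unmarked crossings, and the other colour elsewhere. Let $p$ be the number of positive marked crossings of $D'$, and $u$ the number of negative unmarked ones. Every face has an even number of reversing corners. Hence at most $p+u$ faces have a white reversing corner.

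By Proposition~\ref{derived}\,(ii), each of the remaining faces contains a corner of a marked crossing of $D$. A marked crossing accounts for at most two such faces if it is kept and positive, at most four if it is kept and negative, and at most three if it is smoothed. There are $c_--u$ negative marked crossings, so
\[
c_++c_-\leq(p+u)+\bigl(3t-p+(c_--u)\bigr)=3t+c_- .
\]
Thus $c_+\leq3t$. On the other hand, $D'$ represents a union of $d-4$ sublinks with pairwise linking number $H$, so $c_+\geq(d-4)(d-5)H$.
\end{proof}

\section{State circles and Turaev genus}\label{sec:turaev}

We keep the notation of the previous section and complete the proof of Proposition~\ref{derived}.

\begin{proof}[Proof of Proposition~\ref{derived}\,(iii)]
Moving each $y_i$ slightly yields a push-off of $L'$ whose total linking number with $L'$ is $(d-4)^2H$. So $(d-4)^2H-\writhe(D')$ is the total twisting of this framing relative to the blackboard framing.

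The preimages of the three prongs give three normal fields along $L'$, each representing the framing. We deform them so that they make equal angles, keeping the field of the tail fixed away from $P$. By construction, that field points straight down where $L'$ is above $P$, and straight up where $L'$ is below~$P$. Twisting therefore only occurs where $L'$ passes through $P$. In suitable coordinates $(x,y)$ on $P$, with $z$ denoting height, the map to $S^2$ has one of two forms there.

At the tip of a whisker, it is $(x-|z|,y)$. The framing is constant while the projection makes a U-turn, which contributes $\pm\frac12$.

On an excursion joining an upper and a lower ridge, it is $(x-z,y)$, with the bay given by $y\geq0$. The third prong gives the constant field $-\partial_y$. After equalising the angles, this field makes an angle of $120^\circ$ with the downward direction above $P$, and of $60^\circ$ below $P$. The contribution is $\pm\frac16$. Its sign depends only on the orientation of $(x,y)$, that is, on whether the excursion starts or finishes at its upper ridge when we follow the oriented boundary of its face.

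An excursion joining two upper ridges has one start and one finish. So, up to a global sign, the total contribution of the excursions is
\[
\tfrac16\bigl(\#\{\text{starts at upper ridges}\}-\#\{\text{finishes at upper ridges}\}\bigr).
\]
By (d), the upper ridge of a kept crossing has one start, one finish and no tie. The square of a smoothed crossing contributes at most $\frac12+\frac16$ in absolute value. This proves (iii).
\end{proof}

A circle of the all-A or all-B state of $D'$ is \emph{clean} if it passes no smoothed crossing. It is then also a state circle of $D$. We call its passages by crossings \emph{turns}, and give each turn the sign of its crossing in $D'$.

\begin{lemma}\label{circles}
A clean A-circle has at least two negative turns. A clean B-circle with $p$ positive and $q$ negative turns satisfies $p+2q\geq6$.
\end{lemma}

\begin{proof}
The two sectors bordering the tail of a zero lie to its left and to its right. For faces $R,R'$ of $D$, write $R\prec R'$ if there is a zero with $o_R$ in its left sector and $o_{R'}$ in its right sector. This is the lexicographic order of the planar tree $\TT$ rooted at $o$; in particular, it is irreflexive and transitive. For a kept crossing $X$, let $v_X$ be the zero whose tail contains the image of the upper ridge. We need two facts.

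\smallskip
\emph{Fact 1. Two faces $R,R'$ at $X$ on different sides of the over-strand are comparable, in an order determined by the orientation of the over-strand in~$D'$. Moreover, $v_X$ is the branch point of the tripod spanned by $o,o_R,o_{R'}$.}

By (d), the aligned points of the two corresponding sides lie on different sides of the upper ridge. They are thus mapped to the two sectors bordering the tail of $v_X$. Seen from $o$, the leaves $o_R$ and $o_{R'}$ lie beyond these images, so they lie in the same respective sectors. Finally, the orientation of $L'$ along an upper ridge is determined by the direction in which $f_+$ crosses the tail.

\smallskip
\emph{Fact 2. If an edge of $D$ passes over at a kept crossing $X$ and under at a kept crossing $Y$, then $v_X\neq v_Y$.}

By (b) and (d), the midpoint of this edge lies in an excursion from the upper ridge of $X$ to the lower ridge of $Y$. At both of its ends, $\eta_+$ equals $\dist(o,v_X)$. The second end is not on the upper ridge of $Y$, so $\dist(o,v_Y)<\dist(o,v_X)$.

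\smallskip
Now walk along a clean circle. At each turn, the crossing lies on our left or on our right. The face of $D$ on our left changes only at crossings on the left, where it is replaced by the opposite face. For a given state, all these turns look alike: we always arrive on the over-strand, or always on the under-strand. By Fact~1, the face goes up or down in the order $\prec$, depending only on whether the over-strand is oriented along our walk or against it.

There is at least one crossing on the left. Otherwise the circle would bound a face of $D'$ that is a single unmixed face of $D$, contrary to Proposition~\ref{derived}\,(ii). Since we return to the initial face, \emph{both orientations of the over-strand occur among the turns with the crossing on the left.} The same holds on the right, so there are at least two turns of each kind.

Along an A-circle, the orientation of the edges reverses exactly at the negative turns. Their number is therefore even, and we have just seen that it is not zero.

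Along a B-circle, the orientation reverses exactly at the positive turns. So $p$ is even and $p+q\geq4$. This gives $p+2q\geq6$, except when $p=4$ and $q=0$. In that case there are exactly two turns with the crossing on the left, say at $X$ and $Y$. If they are not consecutive, their over-strands have the same orientation along the circle, which is impossible. If they are consecutive, the edge between them passes over at one and under at the other. But both turns exchange the same two faces, so $v_X=v_Y$ by Fact~1. This contradicts Fact~2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{derived}\,(iv)]
Let $c_\pm$ count the positive and negative crossings of $D'$. In each of the two states, every crossing gives two turns, and at most $2\delta$ circles are not clean. Lemma~\ref{circles} yields
\[
2(s_A(D')-2\delta)\leq2c_-,\qquad 6(s_B(D')-2\delta)\leq2c_++4c_- .
\]
Therefore
\[
2g_T(D)\geq2g_T(D')\geq c_++c_--s_A(D')-s_B(D')\geq\tfrac23(c_+-c_-)-4\delta.\qedhere
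\]
\end{proof}

Together, (iii) and (iv) give
\begin{equation}\label{eq:step}
(d-4)^2H\leq3g_T(D)+7\bigl(c(D)-c(D')\bigr).
\end{equation}
We will iterate the construction until few crossings are smoothed. For this we need a starting diagram whose crossing number is controlled by its Turaev genus. The chains of tangles in the following proof correspond to the doubled paths of Armond and Lowrance~\cite{AL}.

\begin{lemma}\label{few}
If a $(d,H)$--link with $d\geq9$ has a diagram $D$ of Turaev genus $g$, then some $(d-8,H)$--link has a diagram of Turaev genus at most $g$ with at most $12g$ crossings.
\end{lemma}

\begin{proof}
By Lemma~\ref{sum}, we may assume that $D$ is connected and prime. Let $G$ be the Tait graph whose vertices are the faces of one colour; it has no cut vertex. The edges of each type form a subgraph of $G$, and we call the components of these two subgraphs \emph{pieces}. Let $B$ be the graph with a node for each piece and an edge for each mixed vertex of $G$, joining the two pieces that contain it.

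The circles of the all-A and the all-B state are the boundaries of regular neighbourhoods of the two subgraphs, with all vertices of $G$ included. Euler's formula then gives
\[
g=1+\#\{\text{mixed vertices}\}-\#\{\text{pieces}\};
\]
see also \cite[Section~3]{VL}. So $B$ is a connected graph with first Betti number $g$. It has no node of valence one, as $G$ has no cut vertex.

If $g=0$, there are no mixed vertices. If $g=1$, then $B$ is a cycle, and we declare two of its edges \emph{special}. If $g\geq2$, we declare an edge special if it ends at a node of valence at least three; there are at most $6g-6$ such edges. In all cases, at most $6g$ mixed vertices are special. Every other mixed vertex is one of the vertices $R_1,\dots,R_{l-1}$ of a \emph{chain}. By this we mean a sequence of pieces $C_1,\dots,C_l$, $l\geq2$, and distinct vertices $R_0,\dots,R_l$, such that $R_0$ and $R_l$ are special and $C_i$ meets the rest of $G$ exactly in $R_{i-1}$ and $R_i$.

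Every component of $G\setminus C_i$ is attached to both $R_{i-1}$ and $R_i$. It therefore contains $R_{i+1}$ if $i<l$, and $R_{l-2}$ if $i=l$. So $G\setminus C_i$ is connected. It follows that $C_i$ corresponds to a two-string tangle in a disc, with no mixed face in its interior, and that the chain is the sum of these tangles.

By Proposition~\ref{derived}\,(ii), no face of $D'$ inside such a disc is incident with a crossing. Hence the part of $D'$ in the disc has no cycle through a crossing. As it has only four ends, it is one of the tangles $0,\infty,\pm1$, up to crossingless circles. Thus the crossings of $D'$ in a chain can be cancelled by Reidemeister moves I and II, until those that remain have the same type. These moves amount to smoothing crossings. Carry them out successively for all chains, of both colours. We obtain a resolution $E$ of $D$ representing a $(d-4,H)$--link.

We claim that every mixed face of $E$ contains a special face of $D$. A face of $E$ made of unmixed faces of $D$ is unmixed, since faces joined at a smoothed crossing share its type. A face of $E$ that contains a mixed face but no special one lies inside a chain, and is unmixed by the construction of $E$. This proves the claim, so $E$ has at most $12g$ mixed faces.

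Now apply Proposition~\ref{derived} to $E$. By (ii), at most $12g$ faces of $E'$ are incident with a crossing. So $c(E')\leq12g$, and $E'$ is the required diagram.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}\,(ii)]
We may assume that $H>0$ and $d>31^2$. Put $g=g_T(L)$ and $r=\lceil2\sqrt d\,\rceil$, so that $d-8-4r\geq1$. Let $D_0$ be the diagram given by Lemma~\ref{few}, and let $D_{j+1}=D_j'$ for $0\leq j<r$. Then $D_j$ represents a $(d-8-4j,H)$--link, and $g_T(D_j)\leq g$. Since $c(D_0)\leq12g$, one of the $r$ steps smooths at most $12g/r$ crossings. Applying \eqref{eq:step} to that step, we find
\[
(d-8-4r)^2H\leq3g\Bigl(1+\frac{28}{r}\Bigr).
\]
Consequently,
\[
\frac{3g}{d^2H}\geq1-\frac{16+8r}{d}-\frac{28}{r}\geq1-\frac{30}{\sqrt d}-\frac{24}{d}\geq1-\frac{31}{\sqrt d}.\qedhere
\]
\end{proof}

\section{Khovanov width, alternation number and torus knots}\label{sec:end}

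It is expected in~\cite{BFLZ} that $w_{Kh}(T(n,n))/c(T(n,n))$ tends to $\frac14$. Theorem~\ref{main} does not decide this, but shows that it cannot be proved by bounding the width by the dealternation number or the Turaev genus. If the expectation is correct, then both invariants are asymptotic to $\frac43$ times the Khovanov width on these links.

Our argument works with one fixed diagram. It gives no lower bound for the alternation number, where an isotopy is allowed after the crossing changes. In particular, it does not determine the growth rate of the alternation number under full twists, about which Feller, Pohlmann and Zentner ask in~\cite{FPZ}.

Finally, consider the torus knots $T(n,kn+1)$. The computation of the knot Floer width in~\cite{JLPZ} and the proof of Proposition~\ref{upper} give
\[
k\Bigl\lfloor\frac{(n-1)^2}{4}\Bigr\rfloor\leq g_T(T(n,kn+1))\leq\dalt(T(n,kn+1))\leq\frac{kn(n+3)}{3}+\frac{n-1}{2}.
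\]
We expect the upper bound to be asymptotically correct, but have no proof. For a torus knot $T(p,q)$, the role of $\Gamma$ would be played by the $(2,p,q)$ triangle group, which fixes a point in every tree on which it acts.

\begin{thebibliography}{99}

\bibitem{AK}
T.~Abe and K.~Kishimoto: \emph{The dealternating number and the alternation number of a closed 3--braid}, J. Knot Theory Ramifications~\textbf{19} (2010), no.~9, 1157--1181.

\bibitem{AL}
C.~W.~Armond and A.~M.~Lowrance: \emph{Turaev genus and alternating decompositions}, arXiv:1507.02771.

\bibitem{BFLZ}
S.~Baader, P.~Feller, L.~Lewark, and R.~Zentner: \emph{Khovanov width and dealternation number of positive braid links}, arXiv:1610.04534.

\bibitem{BGW}
S.~Boyer, C.~McA.~Gordon, and L.~Watson: \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann.~\textbf{356} (2013), no.~4, 1213--1245.

\bibitem{BGS}
S.~A.~Burr, B.~Gr\"unbaum, and N.~J.~A.~Sloane: \emph{The orchard problem}, Geom. Dedicata~\textbf{2} (1974), 397--424.

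\bibitem{CKS}
A.~Champanerkar, I.~Kofman, and N.~Stoltzfus: \emph{Graphs on surfaces and Khovanov homology}, Algebr. Geom. Topol.~\textbf{7} (2007), no.~3, 1531--1540.

\bibitem{DL}
O.~T.~Dasbach and A.~M.~Lowrance: \emph{Turaev genus, knot signature, and the knot homology concordance invariants}, Proc. Amer. Math. Soc.~\textbf{139} (2011), no.~7, 2631--2645.

\bibitem{VL}
\'A.~del Valle V\'ilchez and A.~M.~Lowrance: \emph{On the arc index and Turaev genus of a link}, arXiv:2509.21274.

\bibitem{F}
P.~Feller: \emph{Optimal cobordisms between torus knots}, Comm. Anal. Geom.~\textbf{24} (2016), no.~5, 993--1025.

\bibitem{FPZ}
P.~Feller, S.~Pohlmann, and R.~Zentner: \emph{Alternating numbers of torus knots with small braid index}, Indiana Univ. Math.~J.~\textbf{67} (2018), no.~2, 645--655.

\bibitem{FP}
Z.~F\"uredi and I.~Pal\'asti: \emph{Arrangements of lines with a large number of triangles}, Proc. Amer. Math. Soc.~\textbf{92} (1984), no.~4, 561--566.

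\bibitem{G}
J.~E.~Greene: \emph{Alternating links and left-orderability}, Proc. Amer. Math. Soc.~\textbf{146} (2018), no.~6, 2707--2709.

\bibitem{JLPZ}
K.~Jin, A.~M.~Lowrance, E.~Polston, and Y.~Zheng: \emph{On the Turaev genus of torus knots}, arXiv:1703.02506.

\bibitem{JKK}
H.~Jung, S.~Kang, and S.~Kim: \emph{Concordance invariants and the Turaev genus}, arXiv:2010.00031.

\bibitem{K}
M.~Kapovich: \emph{Hyperbolic manifolds and discrete groups}, Progr. Math.~\textbf{183}, Birkh\"auser, 2001.

\bibitem{L}
A.~M.~Lowrance: \emph{On knot Floer width and Turaev genus}, Algebr. Geom. Topol.~\textbf{8} (2008), no.~2, 1141--1162.

\bibitem{M}
W.~Menasco: \emph{Polyhedra representation of link complements}, Contemp. Math.~\textbf{20} (1983), 305--325.

\bibitem{O}
S.~Yu.~Orevkov: \emph{Some examples of real algebraic and real pseudoholomorphic curves}, in: Perspectives in analysis, geometry, and topology, Progr. Math.~\textbf{296}, Birkh\"auser, 2012, 355--387.

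\bibitem{St}
M.~Sto\v{s}i\'c: \emph{Khovanov homology of torus links}, Topology Appl.~\textbf{156} (2009), no.~3, 533--541.

\bibitem{Str}
K.~Strebel: \emph{Quadratic differentials}, Springer, 1984.

\bibitem{T}
V.~G.~Turaev: \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. (2)~\textbf{33} (1987), 203--225.

\end{thebibliography}
\end{document}
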